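\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Tm}{T_{\mathrm{match}}}

\newtcolorbox[auto counter, number within=section]{algbox}[2][]{%
    title=Algorithm~\thetcbcounter: {#2}, #1}

\title{Restricted Santa Claus in nearly-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
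\maketitle

\begin{abstract}
The restricted Santa Claus problem asks for an allocation of indivisible items that maximizes the value received by the worst-off player, where each item has a fixed value and is wanted by a subset of the players. Constant-factor approximations have long been known, and the best published ratio is $4+\eps$. These algorithms rely on alternating trees or on repeated use of the local lemma, and their running times are far from linear. In this work, we give a $5.16$-approximation that uses nearly-linear time and polylogarithmically many vertex-weighted bipartite matching computations. With current flow algorithms, its expected running time is nearly linear in the number of player--item pairs in the input. To our knowledge, no constant ratio was previously known in almost-linear time.

The main ingredient is a descending-price auction that rounds the matroid relaxation of Davies, Rothvoss, and Zhang. Players carry labels that only decrease, prices are linear functions of the urgencies that these labels induce, and a player only ever buys items that nobody holds. A single counting inequality shows that the auction makes geometric progress, so it ends after logarithmically many rounds. We also solve the relaxation itself to accuracy $1+\eps$ within the same time bound.
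\end{abstract}

\section{Introduction}
Max-min allocation is a basic model of fair division and of machine covering. In its \emph{restricted} form, we are given players $P$, items $R$ with values $v_j>0$, and a bipartite graph with $m$ edges that connects each player $i$ to the set $\Gamma(i)$ of items it wants. We must choose disjoint bundles $A_i\subseteq\Gamma(i)$ so as to maximize $\min_i\sum_{j\in A_i}v_j$. We write $\OPT$ for the optimum and $n=|P|+|R|$. It is NP-hard to approximate $\OPT$ within a factor below $2$~\cite{BD05}.

Bansal and Sviridenko~\cite{BS06} introduced the configuration LP for this problem. Feige~\cite{Fei08} proved that its integrality gap is constant, and Haeupler, Saha, and Srinivasan~\cite{HSS11} turned his proof into a polynomial-time algorithm. Asadpour, Feige, and Saberi~\cite{AFS12} bounded the gap by $4$ using Haxell's alternating trees~\cite{Hax95}. Non-constructive arguments have since lowered the bound to $3.534$~\cite{HS23} and $3.4$~\cite{BH26}.

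A long line of work made alternating trees efficient. Pol\'a\v{c}ek and Svensson~\cite{PS16} obtained the ratio $4+\eps$ in quasi-polynomial time. In polynomial time, Annamalai, Kalaitzis, and Svensson~\cite{AKS17} obtained $12.33$. This was improved to $6+\eps$~\cite{CM18}, and then to $4+\eps$ by Cheng and Mao~\cite{CM19} and by Davies, Rothvoss, and Zhang~\cite{DRZ20}. The polynomials have large degree; the running time in~\cite{DRZ20}, for example, is $n^{\Theta_\eps(1)}$.

The situation is different for the min-max counterpart. For makespan minimization, Li~\cite{Li23} achieves the ratio $2+\eps$ in nearly-linear time, even on unrelated machines. It is natural to ask whether Santa Claus has a constant-factor approximation that is equally fast. Any such algorithm must at least detect perfect matchings: if all values are $1$ and $|P|=|R|$, then $\OPT>0$ exactly when the graph has a perfect matching.

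\subsection{Our contributions}
We show that bipartite matching is the only obstacle to a fast constant-factor approximation. Let $\rho=5.1507\ldots$ be the real root of $\rho^3=5\rho^2+4$. The notation $\tO$ hides powers of $\log(m/\eps)$, and an arithmetic operation on reals takes unit time.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, there is a randomized algorithm for the restricted Santa Claus problem that always returns an allocation of value at least $\OPT/(\rho+\eps)$. In expectation, it uses $\tO(\eps^{-4}m)$ time and $\tO(\eps^{-4})$ maximum vertex-weight matching computations on subgraphs of the input, with integer weights in $[1,n]$.
\end{theorem}

Each matching computation is a minimum-cost flow problem. It takes $m^{1+o(1)}$ time by~\cite{CKL22,BCK23}, and $\tO(m)$ expected time by the recent preprint~\cite[Corollary 5.2]{MCF26}. Theorem~\ref{thm:main} thus gives a $5.16$-approximation in expected time $m^{1+o(1)}$ or $\tO(m)$, respectively. The ratio is better than those of~\cite{AKS17,CM18}. It does not match the ratio $4+\eps$ of~\cite{CM19,DRZ20}, and we leave open whether that ratio is attainable in nearly-linear time.

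The proof has three parts, each of which works for an arbitrary matroid.
\begin{itemize}
\item We round the relaxation of~\cite{DRZ20} with a descending-price auction that ends in $O_\eps(\log n)$ rounds (Theorem~\ref{thm:auction}). This is the main new step, and it uses no alternating trees.
\item We solve the relaxation up to a factor $1+\eps$ in the target value, while keeping its matroid constraints exact (Theorem~\ref{thm:lp}).
\item We reduce the greedy step that both algorithms share to $O(\log^3 n)$ static matroid computations (Lemma~\ref{lem:batch}).
\end{itemize}
Replacing the last part by a plain scan gives a deterministic algorithm with the same ratio and running time $\tO(\eps^{-4}nm)$; see Section~\ref{sec:oracles}.

Two recent papers pursue related goals.
\begin{itemize}
\item Buci\'c, He, Huang, and Saranurak~\cite{BHHS25} find perfect matchings in bipartite hypergraphs in almost-linear time, under a version of Haxell's condition with superconstant slack. A constant ratio for Santa Claus leaves only constant slack.
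\item De Vos, Wennmann, Baumecker, Maus, and Schager~\cite{VWB26} give an $O(\log n/\log\log n)$-approximation in the CONGEST model with almost-optimal round complexity. They also start from the relaxation of~\cite{DRZ20}, but round it by clustering and independent sampling.
\end{itemize}

\subsection{Technical Overview}

\paragraph{From big items to a matroid.}
Scale the target value to $1$, and suppose we are content with $\lambda\approx1/\rho$. A single item of value at least $\lambda$ then satisfies a player. As observed in~\cite{DRZ20}, these big items can be replaced by a matroid $\cM$ on the players: it suffices to give bundles of small items to the members of some basis of $\cM$. The relaxation provides a fractional basis $x$ and a fractional assignment $y$ of the small items.

\paragraph{The auction.}
Alternating-tree algorithms ask a player that holds a wanted item to move elsewhere first, and then pass the request on. They record these requests in a layered tree. A change in one layer discards all deeper layers, so the bound on the number of steps is exponential in the depth.

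We keep the idea of passing on requests, but record it in numbers that only decrease. Every player that holds a bundle has a \emph{label} below $1$. The \emph{urgency} of a player is $1$ if it can be added to the current independent set. Otherwise it is the largest label among the holders it could replace. The \emph{price} of an item is the sum of the urgencies of the players that want it, weighted by $y$. A player of urgency $t$ may buy a bundle of free items whose total price is at most $ct$, for a constant $c<1$. It then receives a label slightly below $t$, and either extends the independent set or replaces a holder, whose items become free. A purchase can only lower urgencies and prices, so no earlier purchase ever has to be reconsidered. Labels that shrink geometrically with each reassignment come from the multiplicative auctions for bipartite matching of Zheng and Henzinger~\cite{ZH23} and of Henzinger, Liu, Vondr\'ak, and Zheng~\cite{HLVZ23}. Here we attach them to the elements of a matroid and turn them into prices through $y$.

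The auction cannot get stuck. Let $\Phi$ be the total price of all items. The held items have total price at most about $c\Phi$, because each was bought within a budget. If nobody wants to buy, then summing the players' refusals shows that the free items have total price at most $c'\Phi$, for a constant $c'$ that depends on $c$ and $\lambda$. For the best choice of $c$ we get
\[
c+c'=\Big(\sqrt\lambda+\sqrt{2\lambda(1-\lambda)}\Big)^2,
\]
which is less than $1$ exactly when $\lambda<1/\rho$. The same calculation with error terms shows that a maximal batch of purchases reduces a potential by a constant factor.

\paragraph{Computing a batch.}
A maximal batch is easy to find with one independence test per player, but each test requires a search for an augmenting path. We instead use the adaptive sequencing technique of Balkanski, Rubinstein, and Singer~\cite{BRS19}, which builds on~\cite{KUW88}. We take the greedy basis for a random order and commit to a prefix of it. In our setting some players in the prefix must be turned down, because earlier ones took their items. We contract these players temporarily, and show that the rank left uncovered halves in expectation with every pass.

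\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $z^+=\max(z,0)$, $v(A)=\sum_{j\in A}v_j$, and $x(S)=\sum_{i\in S}x_i$. We may assume that the graph has no isolated vertices, so $2\le n\le 2m$.

\paragraph{Matroids.}
For a matroid $\cM$ on $P$ and a set $S\subseteq P$, let $\spn(S)$ be the set of all $i$ with $\rank(S\cup\{i\})=\rank(S)$. We write $r=\rank(P)$. A \emph{fractional basis} is a convex combination $x$ of indicator vectors of bases. It satisfies $x(P)=r$ and $x(\spn(S))\le\rank(S)$ for all $S$. The bases of the \emph{dual} matroid are the complements of the bases of $\cM$. See~\cite{Sch03} for these and other standard facts.

\paragraph{Big and small items.}
Given $\lambda\in(0,1)$, item $j$ is \emph{big} if $v_j\ge\lambda$ and \emph{small} otherwise. Let $R_0$ be the set of small items and $\Gamma_0(i)=\Gamma(i)\cap R_0$. The sets of players that can be matched to distinct big items are the independent sets of a transversal matroid $\cT$. We take $\cM$ to be its dual. A set of players is \emph{$\theta$-covered} if its members can be given disjoint bundles $A_i\subseteq\Gamma_0(i)$ with $v(A_i)\ge\theta$.

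\begin{observation}[\cite{DRZ20}]\label{obs:reduction}
If $\OPT\ge\theta$, then some basis of $\cM$ is $\theta$-covered. Conversely, bundles that $\lambda$-cover a basis of $\cM$ can be extended, by one matching computation, to an allocation of value at least $\lambda$.
\end{observation}
\begin{proof}
The players that receive a big item in an optimal allocation form an independent set of $\cT$. Extend it to a basis of $\cT$. The complement is a basis of $\cM$ whose members receive only small items. For the converse, the complement of a basis of $\cM$ can be matched to big items.
\end{proof}

\paragraph{The relaxation.}
Following~\cite{DRZ20}, a \emph{fractional allocation} is a pair $(x,y)$, where $x$ is a fractional basis of $\cM$, $y_{ij}=0$ unless $j\in\Gamma_0(i)$, and
\begin{equation}\label{eq:lp}
0\le y_{ij}\le x_i,\qquad \sum_{j\in R_0}v_jy_{ij}=x_i,\qquad \sum_{i\in P}y_{ij}\le1\qquad\text{for all }i\in P,\ j\in R_0.
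\end{equation}

\section{Nearly-linear max-min allocation}
The following procedure handles one guess $\tau$ of the optimum. Its parameters $\lambda$ and $\eta$ are fixed in Section~\ref{sec:overall}.

\begin{algbox}[label=alg:framework]{Overall Framework}
\begin{enumerate}
\item Divide all values by $\tau$, and define $R_0$ and $\cM$ as in Section~\ref{sec:prelim}.
\item Run \textsc{FractionalAllocation} to obtain $(x,y)$. If it fails, reject $\tau$.
\item Run \textsc{DescendingAuction} on $(x,y)$ to obtain a $\lambda$-covered basis $B$.
\item Match $P\setminus B$ to big items and return the resulting allocation.
\end{enumerate}
\end{algbox}

\subsection{Subroutine requirements}\label{sec:reqs}
Steps 2 and 3 use no special property of $\cM$. They access it as follows.

\paragraph{Matroid oracles.}
\begin{itemize}
\item \textsc{Basis}$(i_1,\dots,i_k)$: Scan the list in order, keep each player that is not spanned by those kept before it, and return the kept players.
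\item \textsc{Span}$(S)$: Return $\spn(S)$.
\end{itemize}
Section~\ref{sec:oracles} implements each of them with one matching computation.

\paragraph{Monotone processes.}
A \emph{monotone process} has a state, which determines which players are \emph{willing}, and a deterministic operation that \emph{serves} a willing player and updates the state. We require that serving a player never makes an unwilling player willing. We also require that testing or serving player $i$ takes $\tO(1+|\Gamma_0(i)|)$ time, and that the state can be copied in $O(m)$ time. The next lemma is proved in Section~\ref{sec:batch}.

\begin{lemma}\label{lem:batch}
Given an independent set $K$ and a monotone process, the procedure $\textsc{Batch}(K)$ serves a set $I\subseteq P\setminus K$ of players, once each, and returns $I$. The set $K\cup I$ is independent, and every player that is willing at the end belongs to $\spn(K\cup I)$. In expectation, the procedure uses $O(\log^3n)$ oracle calls and $\tO(m)$ additional time.
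\end{lemma}

\subsection{The \textsc{DescendingAuction} algorithm}\label{sec:auction}
Let $(x,y)$ be a fractional allocation, and let $\mu\le\lambda$ be a positive upper bound on the values of the small items. Theorem~\ref{thm:main} uses $\mu=\lambda$. Define
\[
a=(\lambda+\mu)(1-\lambda),\qquad \sigma=1-\big(\sqrt\lambda+\sqrt a\big)^2,
\]
and assume that $\sigma>0$. Then $a<(1-\sqrt\lambda)^2<1-\lambda$, and so $\lambda+\mu<1$. The auction uses the constants
\[
\kappa=1+\sqrt{\lambda/a},\qquad c=a\kappa,\qquad \delta=\sigma/10,\qquad \beta=1-\delta.
\]
We have $c=a+\sqrt{a\lambda}$, $\kappa/(\kappa-1)=1+\sqrt{a/\lambda}$, and $a\le2\lambda$. Therefore
\begin{equation}\label{eq:constants}
c+\frac{\kappa\lambda}{\kappa-1}=1-\sigma,\qquad \frac{\kappa}{\kappa-1}\le3,\qquad c\le1.
\end{equation}

\paragraph{Labels, urgencies, and prices.}
The auction maintains an independent set $B$. Each $k\in B$ has a bundle $A_k\subseteq\Gamma_0(k)$ and a \emph{label} $f_k\in\{\beta,\beta^2,\dots\}$. Let $B_{\le t}=\{k\in B: f_k\le t\}$. The \emph{urgency} of player $i$ is
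\[
u_i=\begin{cases}\min\{t\ge0: i\in\spn(B_{\le t})\}&\text{if }i\in\spn(B),\\ 1&\text{otherwise.}\end{cases}
\]
Thus $u_i$ is $0$ or a power of $\beta$. For $0\le t<1$, we have $u_i\le t$ if and only if $i\in\spn(B_{\le t})$. The \emph{unit price} of a small item $j$ and the \emph{price} of a set $A\subseteq R_0$ are
\[
p_j=\sum_{i\in P}y_{ij}u_i,\qquad p(A)=\sum_{j\in A}v_jp_j.
\]
The following holds between rounds.

\begin{invariant}\label{inv}
The bundles are disjoint, and every $k\in B$ satisfies $v(A_k)\ge\lambda$ and $p(A_k)\le(c/\beta)f_k$.
\end{invariant}

\begin{algbox}[label=alg:auction]{\textsc{DescendingAuction}}
$B\leftarrow\emptyset$.\\
While $|B|<r$, perform a \emph{round}:
\begin{enumerate}
\item Compute $u$ and $p$, which stay fixed during the round. Let $U$ be the set of small items that are in no bundle.
\item For each $t\in\{1,\beta,\beta^2,\dots\}$ with $t\ge\delta/n$, let $I_t\leftarrow\textsc{Batch}(B_{\le\beta t})$ for the following process.
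\begin{itemize}
\item Player $i$ is willing if $u_i=t$ and $\sum_{j\in U}v_jy_{ij}(\kappa t-p_j)^+>\kappa\lambda t\,x_i$.
\item To serve $i$, sort $U\cap\Gamma_0(i)$ by increasing unit price. Let $A_i^{\mathrm{new}}$ be the shortest prefix of value at least $\lambda$, and remove it from $U$.
\end{itemize}
\item Give every $i\in I_t$ the label $\beta t$ and the bundle $A_i^{\mathrm{new}}$, replacing any label and bundle it had.
\item Sort $B\cup\bigcup_tI_t$ by increasing label, and let $B$ be the result of \textsc{Basis} on this list. Players that are not kept give up their bundles.
\end{enumerate}
Return $B$ and its bundles.
\end{algbox}

The process in Step 2 is monotone, because $U$ only shrinks and all terms of the sum are nonnegative. We first check that a willing player can afford a bundle.

\begin{lemma}\label{lem:bundle}
If $i$ is willing and $u_i=t$, then the prefix $A=A_i^{\mathrm{new}}$ exists and $p(A)\le ct$.
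\end{lemma}
\begin{proof}
A willing player has $x_i>0$. For $j\in U\cap\Gamma_0(i)$, let $q_j=y_{ij}/x_i$ if $p_j<\kappa t$, and let $q_j=0$ otherwise. Put $\varphi=\sum_jv_jq_j$ and $G=\sum_jv_jq_jp_j$. By~\eqref{eq:lp}, we have $q_j\in[0,1]$ and $\varphi\le1$. Willingness says that
\begin{equation}\label{eq:willing}
G<\kappa t(\varphi-\lambda).
\end{equation}
In particular $\varphi>\lambda$, so $A$ exists. By minimality, $v(A)<\lambda+\mu$.

Let $g(z)$ be the least price of a fractional selection from $U\cap\Gamma_0(i)$ of value $z$. It is attained by a fractional prefix of the sorted list. Hence $g$ is convex, $g(0)=0$, $g(v(A))=p(A)$, and $G\ge g(\varphi)$. We claim that
\begin{equation}\label{eq:g}
g(\varphi)\ge\frac{\varphi-\lambda}{a}\,p(A).
\end{equation}

Suppose first that $\varphi\ge v(A)$. Convexity gives $g(\varphi)\ge\varphi\,p(A)/(\lambda+\mu)$. Since $\varphi\le1$, we have $\varphi\ge(\varphi-\lambda)/(1-\lambda)$, and~\eqref{eq:g} follows.

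Now suppose that $\varphi<v(A)$, and let $\ell$ be the last item of $A$. As $v(A\setminus\{\ell\})<\lambda<\varphi$, we can write $\varphi=v(A\setminus\{\ell\})+\theta v_\ell$ with $(\varphi-\lambda)/\mu\le\theta<1$. Then $g(\varphi)=p(A\setminus\{\ell\})+\theta v_\ell p_\ell\ge\theta\,p(A)$. Since $a-\mu=\lambda(1-\lambda-\mu)\ge0$, we again obtain~\eqref{eq:g}.

Combining~\eqref{eq:willing} and~\eqref{eq:g} gives $p(A)\le a\kappa t=ct$.
\end{proof}

We measure progress with two potentials,
\[
\Phi=\sum_{i\in P}x_iu_i\qquad\text{and}\qquad \Psi=(r-|B|)+\sum_{k\in B}f_k=\int_0^1\big(r-|B_{\le s}|\big)\,ds.
\]

\begin{observation}\label{obs:potentials}
We have $\Phi=p(R_0)$ and $\Psi\le\Phi\le r$. If $|B|<r$, then $\Psi\ge1$.
\end{observation}
\begin{proof}
By~\eqref{eq:lp}, $p(R_0)=\sum_iu_i\sum_jv_jy_{ij}=\Phi$. Since $x$ is a fractional basis,
\[
\Phi=\int_0^1x(\{i:u_i>s\})\,ds=\int_0^1\big(r-x(\spn(B_{\le s}))\big)\,ds\ge\Psi.
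\]
The remaining bounds are immediate from the definitions.
\end{proof}

In the next two lemmas, unprimed quantities refer to the start of a round and primed quantities to its end.

\begin{lemma}\label{lem:round}
If Invariant~\ref{inv} holds at the start of a round, then:
\begin{enumerate}[label=(\alph*)]
\item $u_i'\le u_i$ for every player $i$, and $p_j'\le p_j$ for every small item $j$;
\item for every $t$ considered in Step 2, all $i\in\spn(B_{\le\beta t}\cup I_t)$ satisfy $u_i'\le\beta t$;
\item $\Psi-\Psi'\ge\delta\sum_tt\,|I_t|$;
\item Invariant~\ref{inv} holds at the end of the round.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $I_t$ are disjoint, since the members of $I_t$ have urgency $t$. If $k\in B\cap I_t$, then $t=u_k\le f_k$, so Step 3 lowers the label of $k$. Let $C=B\cup\bigcup_tI_t$, with the labels after Step 3. Then
\[
C_{\le s}\supseteq B_{\le s}\quad\text{for all }s,\qquad C_{\le\beta t}\supseteq B_{\le\beta t}\cup I_t\quad\text{for all }t\text{ in Step 2}.
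\]
Step 4 scans $C$ by increasing label, so $B'_{\le s}$ is a basis of $C_{\le s}$ for every $s$. This proves (a) and (b).

It also shows that $|B'_{\le s}|\ge|B_{\le s}|$ for all $s$. For $s\in[\beta t,t)$ we have $B_{\le s}=B_{\le\beta t}$. By Lemma~\ref{lem:batch}, $B_{\le\beta t}\cup I_t$ is independent and the union is disjoint, so $|B'_{\le s}|\ge|B_{\le s}|+|I_t|$. The intervals $[\beta t,t)$ are disjoint and have length $\delta t$. Integrating gives (c).

For (d), the new bundles are disjoint subsets of the initial set $U$, and each has value at least $\lambda$. A player that keeps its old bundle also keeps its label, and the price of the bundle has not increased. A player $i\in I_t\cap B'$ has label $\beta t$, and $p'(A_i^{\mathrm{new}})\le ct$ by (a) and Lemma~\ref{lem:bundle}.
\end{proof}

Invariant~\ref{inv} is trivial for $B=\emptyset$, so it holds throughout. We now come to the main step of the analysis.

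\begin{lemma}\label{lem:progress}
Every round satisfies $\Phi'\Psi'\le e^{-\sigma^2/60}\,\Phi\Psi$.
\end{lemma}
\begin{proof}
In this proof $U$ denotes the set at the end of Step 2. We bound the price of $U$ and of its complement separately.

\emph{Items in $U$.} Call player $i$ \emph{exempt} if $u_i<\delta/n$ or $u_i'\le\beta u_i$, and let $X$ be the sum of $x_iu_i$ over the exempt players. Those of the first kind contribute at most $\delta$, and $\delta\le\delta\Phi$ by Observation~\ref{obs:potentials}. Those of the second kind contribute at most $(\Phi-\Phi')/\delta$, by Lemma~\ref{lem:round}(a). Hence
\begin{equation}\label{eq:exempt}
X\le\delta\Phi+(\Phi-\Phi')/\delta.
\end{equation}
If $i$ is not exempt, then $t=u_i$ is considered in Step 2, and $i\notin\spn(B_{\le\beta t}\cup I_t)$ by Lemma~\ref{lem:round}(b). By Lemma~\ref{lem:batch}, player $i$ was unwilling when the call for $t$ ended. Later calls only shrink $U$, so
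\begin{equation}\label{eq:refusal}
\sum_{j\in U}v_jy_{ij}(\kappa u_i-p_j)\le\kappa\lambda\,x_iu_i.
\end{equation}
If $i$ is exempt, then the left side of~\eqref{eq:refusal} is at most $\kappa x_iu_i$, by~\eqref{eq:lp}. We now sum the left side over all players. Using the definition of $p_j$ and $\sum_iy_{ij}\le1$, we get
\[
\sum_{j\in U}v_j\Big(\kappa\sum_iy_{ij}u_i-p_j\sum_iy_{ij}\Big)\ge(\kappa-1)\,p(U).
\]
Thus $(\kappa-1)\,p(U)\le\kappa\lambda\Phi+\kappa X$, and by~\eqref{eq:constants},
\begin{equation}\label{eq:free}
p(U)\le\frac{\kappa\lambda}{\kappa-1}\,\Phi+3X.
\end{equation}

\emph{Items outside $U$.} Each of these was in a bundle at the start of the round or was bought during the round. By Invariant~\ref{inv}, Lemma~\ref{lem:bundle}, and Lemma~\ref{lem:round}(c),
\begin{equation}\label{eq:held}
p(R_0\setminus U)\le\frac c\beta\sum_{k\in B}f_k+c\sum_tt\,|I_t|\le(c+2\delta)\,\Phi+\frac{\Psi-\Psi'}{\delta}.
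\end{equation}
Here we used $\sum_kf_k\le\Psi\le\Phi$, $c\le1$, and $1/\beta\le1+2\delta$.

The left sides of~\eqref{eq:free} and~\eqref{eq:held} add up to $\Phi$. Substituting~\eqref{eq:constants} and~\eqref{eq:exempt} yields
\[
(\sigma-5\delta)\,\Phi\le\frac3\delta\big((\Phi-\Phi')+(\Psi-\Psi')\big).
\]
Since $\delta=\sigma/10$ and $\Psi\le\Phi$, it follows that
\[
\Big(1-\frac{\Phi'}\Phi\Big)+\Big(1-\frac{\Psi'}\Psi\Big)\ge\frac{\sigma^2}{60}.
\]
Applying $z\le e^{-(1-z)}$ to both ratios completes the proof.
\end{proof}

\begin{theorem}\label{thm:auction}
Let $\cM$ be any matroid, let all items in $R_0$ have value at most $\mu\le\lambda$, and suppose that $\sigma=1-\big(\sqrt\lambda+\sqrt{(\lambda+\mu)(1-\lambda)}\big)^2>0$. Given a fractional allocation, \textsc{DescendingAuction} returns a basis and bundles that $\lambda$-cover it. It performs $O(\sigma^{-2}\log n)$ rounds. Each round makes $O(\sigma^{-1}\log(n/\sigma))$ calls to \textsc{Batch} and to the oracles, with $\tO(m)$ additional time per call.
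\end{theorem}
\begin{proof}
We have $\Phi\Psi\le r^2$ initially, and $\Phi\Psi\ge1$ as long as $|B|<r$. Lemma~\ref{lem:progress} therefore bounds the number of rounds. At the end $B$ is a basis, and Invariant~\ref{inv} applies. All labels are powers of $\beta$ that are at least $\beta\delta/n$, so there are $O(\sigma^{-1}\log(n/\sigma))$ possible labels. One call to \textsc{Span} per label determines all urgencies.
\end{proof}

\paragraph{Remark.}
The guarantee improves when the small items are much smaller than $\lambda$. For instance, $\lambda=1/3.39$ satisfies $\sigma>0$ for all sufficiently small $\mu$.

\subsection{The \textsc{FractionalAllocation} algorithm}\label{sec:lp}
The auction needs $x$ to be an exact fractional basis, so we construct $x$ as an average of bases. Each basis is built greedily against multiplicative weights on the items, in the style of Garg and K\"onemann~\cite{GK07}, with geometric thresholds as in~\cite{BV14}.

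Fix $\eta\in(0,1/10]$, and set
\[
D=1+5\eta,\qquad \gamma=\eta(1+\eta),\qquad T=\lceil\eta^{-2}\ln n\rceil,\qquad W_{\max}=n(1-\gamma)^{-T}.
\]
Let $\Lambda$ be the least integer with $(1+\eta)^\Lambda\ge W_{\max}$. Then $\Lambda=O(\eta^{-2}\log n)$. Given weights $w_j\ge1$ on the small items, the \emph{cost} of player $i$ is
\[
h_i(w)=\min\Big\{\sum_jw_jq_j\ :\ q\in[0,1]^{\Gamma_0(i)},\ \sum_jv_jq_j=D\Big\},
\]
or $\infty$ if there is no such $q$. This fractional knapsack problem is solved by sorting. The cost is nondecreasing in $w$. Moreover $h_i(w)\ge D>1$, because $v_j\le1\le w_j$.

\begin{algbox}[label=alg:lp]{\textsc{FractionalAllocation}}
$w_j\leftarrow1$ and $Y_{ij}\leftarrow0$ for all $j\in R_0$ and all edges $(i,j)$.\\
Repeat $T$ times:
\begin{enumerate}
\item $K\leftarrow\emptyset$.
\item For $\ell=1,\dots,\Lambda$, let $K\leftarrow K\cup\textsc{Batch}(K)$ for the following process.
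\begin{itemize}
\item Player $i$ is willing if $h_i(w)\le(1+\eta)^\ell$.
\item To serve $i$, find $q$ attaining $h_i(w)$. For all $j\in\Gamma_0(i)$, set $w_j\leftarrow(1+\eta q_j)w_j$ and $Y_{ij}\leftarrow Y_{ij}+q_j$.
\end{itemize}
\item If $K$ is not a basis, fail. Otherwise record $K$.
\end{enumerate}
If $\sum_iY_{ij}>TD$ for some $j$, fail.\\
Return the average $x$ of the recorded bases, and $y=Y/(TD)$.
\end{algbox}

The process is monotone because weights only increase.

\begin{theorem}\label{thm:lp}
Let $\cM$ be any matroid. \textsc{FractionalAllocation} makes $O(\eta^{-4}\log^2n)$ calls to \textsc{Batch}, and either fails or returns a fractional allocation. It does not fail if some basis of $\cM$ is $(1+5\eta)$-covered.
\end{theorem}
\begin{proof}
There are at most $T\Lambda$ calls. If the algorithm does not fail, then player $i$ is served exactly $Tx_i$ times. Hence $Y_{ij}\le Tx_i$ and $\sum_jv_jY_{ij}=TDx_i$. Together with the final test, this gives~\eqref{eq:lp}.

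Now suppose that a basis $B^*$ is $D$-covered, and write $W=\sum_jw_j$. Each bundle, scaled down to value $D$, is a feasible choice of $q$, and the bundles are disjoint. So for every $w$,
\begin{equation}\label{eq:dual}
\sum_{b\in B^*}h_b(w)\le W.
\end{equation}

Consider one of the $T$ iterations. Let $\bar w$ be the weights at its end, and let $W_0$ and $\bar W$ be the total weight at its start and end. List $B^*$ as $b_1,\dots,b_r$ by increasing $h_b(\bar w)$. Suppose that the $k$th player served in this iteration is served in call $\ell$. We claim that $h_{b_k}(\bar w)>(1+\eta)^{\ell-1}$. For $\ell=1$ this holds because all costs exceed $1$. If it were false for some $\ell>1$, then $b_1,\dots,b_k$ would all have been willing at the end of call $\ell-1$. By Lemma~\ref{lem:batch}, they would have been spanned by the set $K$ at that time. This is impossible, as that set had fewer than $k$ elements.

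The $k$th served player thus has cost at most $(1+\eta)h_{b_k}(\bar w)$ when it is served, and serving it raises $W$ by $\eta$ times its cost. By~\eqref{eq:dual}, $\bar W-W_0\le\gamma\bar W$, that is, $\bar W\le W_0/(1-\gamma)$. By induction, $W\le W_{\max}$ at all times. Applying~\eqref{eq:dual} once more, all members of $B^*$ are willing at the end of call $\Lambda$. So $K$ spans $B^*$ and is a basis.

It remains to check the final test. For $q\in[0,1]$ we have $(1+\eta)^q\le1+\eta q$, and therefore $(1+\eta)^{\sum_iY_{ij}}\le w_j\le W_{\max}$. Using $\ln n\le\eta^2T$, $\ln(1+\eta)\ge\eta/(1+\eta)$, and $-\ln(1-\gamma)\le\gamma/(1-\gamma)$, we obtain
\[
\frac1T\sum_iY_{ij}\le(1+\eta)\Big(\eta+\frac{1+\eta}{1-\gamma}\Big)\le(1+\eta)(1+3.4\eta)\le D,
\]
where the last two steps use $\eta\le1/10$.
\end{proof}

\subsection{Analysis of the overall framework}\label{sec:overall}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
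Set $\lambda=\mu=1/(\rho+\eps/2)$ and $\eta=\eps/80$. Let $\psi(z)=\sqrt z+\sqrt{2z(1-z)}$, so that $\sigma=1-\psi(\lambda)^2$. For $0<z<1/2$,
\[
\psi(z)=1\iff2z(1+\sqrt z)=1-\sqrt z\iff z(1+2z)^2=(1-2z)^2\iff4z^3+5z=1.
\]
Hence $\psi(1/\rho)=1$. Since $\psi'\ge1$ on $(0,1/4]$, we have $\sigma\ge1-\psi(\lambda)\ge1/\rho-\lambda\ge\eps/60$.

By Observation~\ref{obs:reduction} and Theorems~\ref{thm:auction} and~\ref{thm:lp}, Algorithm~\ref{alg:framework} has two properties. If it accepts $\tau$, it returns an allocation of value at least $\lambda\tau$. If it rejects $\tau$, then $\OPT<(1+5\eta)\tau$.

Appendix~\ref{app:range} computes a number $v^*$ with $v^*\le\OPT\le nv^*$. If $v^*=0$, any allocation is optimal. Otherwise consider the guesses $\tau_k=(1+\eta)^kv^*/(1+5\eta)$. The guess $\tau_0$ is accepted, and every guess above $nv^*/\lambda$ is rejected. Binary search, keeping an accepted lower end and a rejected upper end, finds an index $k$ such that $\tau_k$ was accepted and $\tau_{k+1}$ was rejected. This takes $O(\log(n/\eps))$ runs. The allocation found for $\tau_k$ has value at least
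\[
\lambda\tau_k\ge\frac{\OPT}{(\rho+\eps/2)(1+\eta)(1+5\eta)}\ge\frac{\OPT}{\rho+\eps}.
\]
Each run makes $\tO(\eps^{-4})$ calls to \textsc{Batch} and to the oracles. Lemmas~\ref{lem:batch} and~\ref{lem:oracles} now give the stated bounds on time and on matching computations.
\end{proof}

\section{Serving a maximal batch}\label{sec:batch}
In this section we prove Lemma~\ref{lem:batch}. To \emph{try} a player means to serve it if it is willing, and to do nothing otherwise. The set $J$ below collects the players that were tried in the current pass but not served.

\begin{algbox}[label=alg:batch]{\textsc{Batch}$(K)$}
$I\leftarrow\emptyset$.\\
While the set $L$ of willing players outside $\spn(K\cup I)$ is nonempty, perform a \emph{pass}:
\begin{enumerate}
\item $J\leftarrow\emptyset$.
\item While $L\ne\emptyset$, perform a \emph{step}:
\begin{enumerate}
\item Let $H=K\cup I\cup J$. Call \textsc{Basis} on $H$ followed by $L$ in uniformly random order. Let $e_1,\dots,e_k$ be the members of $L$ that are kept, in order.
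\item For $0\le s\le k$, define $N_s=L\setminus\spn(H\cup\{e_1,\dots,e_s\})$. Define $L_s$ as the set of players in $N_s$ that would be willing after trying $e_1,\dots,e_s$. Find the least $s$ with $|L_s|\le|L|/2$.
\item Try $e_1,\dots,e_s$. Add the served ones to $I$ and the others to $J$. Set $L\leftarrow L_s$.
\end{enumerate}
\end{enumerate}
Return $I$.
\end{algbox}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
\emph{Correctness.} Between steps, $K\cup I\cup J$ is independent, and $L$ is exactly the set of willing players outside its span. This follows by induction, because spans grow and unwilling players stay unwilling. In particular $K\cup I$ is independent, and no player is served twice. The stopping condition of the outer loop is the required maximality.

\emph{Cost of a pass.} We have $L=L_0\supseteq L_1\supseteq\dots\supseteq L_k=\emptyset$, so $s$ can be found by binary search. Computing one set $L_s$ takes one call to \textsc{Span} and $\tO(m)$ time on a copy of the state. Each step at least halves $|L|$. A pass therefore uses $O(\log^2n)$ oracle calls and $\tO(m)$ additional time.

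\emph{Number of passes.} Consider a step, and condition on everything before it and on $e_1,\dots,e_{t-1}$. This determines $N_{t-1}$ and $L_{t-1}$. It also determines whether a $t$th player is tried, which happens exactly when $|L_{t-1}|>|L|/2$. Suppose that this is the case. All members of $N_{t-1}$ come after $e_1,\dots,e_{t-1}$ in the random order, since otherwise they would have been kept earlier. Permuting them among their positions does not change $e_1,\dots,e_{t-1}$, and $e_t$ is the first of them. So $e_t$ is uniform in $N_{t-1}$. It is served if and only if it lies in $L_{t-1}$, which has probability at least $|L_{t-1}|/|L|>1/2$. Summing over all tries of a pass, the expected final size of $J$ is at most half the expected number of tries.

Let $d=\rank(K\cup I\cup L)-|K\cup I|$ at the start of a pass, and let $d'$ be the same quantity when the outer loop is next tested. The players tried in the pass lie in the initial set $L$, and they extend the initial set $K\cup I$ to an independent set. So there are at most $d$ of them, and $\E|J|\le d/2$. At the end of the pass every willing player lies in $\spn(K\cup I\cup J)$, and so $d'\le|J|$. Hence $\E[d']\le d/2$, conditioned on any history.

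A pass is started only if $d\ge1$, and initially $d\le n$. The probability of more than $t$ passes is thus at most $n2^{-t}$, and the expected number of passes is $O(\log n)$.
\end{proof}

\section{Oracles for the dual of a transversal matroid}\label{sec:oracles}
We return to the matroid $\cM$ of Section~\ref{sec:prelim}. All matchings in this section are between players and big items.

\begin{lemma}\label{lem:oracles}
Each of \textsc{Basis} and \textsc{Span} can be implemented with one maximum vertex-weight matching computation, with integer weights in $[1,n]$, and $O(m)$ additional time.
\end{lemma}
\begin{proof}
For \textsc{Basis}, extend the list to an ordering of $P$, and let the weight of a player be its position. The greedy scan of this ordering produces the unique minimum-weight basis of $\cM$. Its complement is the unique maximum-weight basis of $\cT$, which is the set of players covered by a maximum vertex-weight matching. We return the members of the original list that this matching does not cover.

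For \textsc{Span}, recall that $\rank_\cM(S)=|S|-\rank_\cT(P)+\rank_\cT(P\setminus S)$. So a player $i\notin S$ belongs to $\spn(S)$ exactly when deleting $i$ from $P\setminus S$ lowers the rank in $\cT$. This means that every maximum matching of $P\setminus S$ covers $i$. Given one maximum matching of $P\setminus S$, the players missed by some maximum matching are those reachable from an unmatched player along an alternating path. A single graph search finds them.
\end{proof}

\paragraph{A deterministic variant.}
Randomness enters only through \textsc{Batch}. The guarantee of Lemma~\ref{lem:batch} on the returned set is also met by one scan of $P$ that serves $i$ whenever $i$ is willing and $i\notin\spn(K\cup I)$. Indeed, a player that is willing at the end was willing when it was scanned. If we maintain a maximum matching that avoids $K\cup I$, then each test is one alternating-path search and takes $O(m)$ time. The two oracles can likewise be computed with $O(n)$ such searches. This gives a deterministic $(\rho+\eps)$-approximation in time $\tO(\eps^{-4}nm)$, without any fast flow algorithm.

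\appendix
\section{A first estimate of the optimum}\label{app:range}
The following estimate is standard, and we include the short argument. Let $v^*$ be the largest item value such that all players can be matched to distinct wanted items of value at least $v^*$. Let $v^*=0$ if there is no such value. Binary search over the sorted values finds $v^*$ with $O(\log n)$ matching computations. The matching is itself an allocation, so $\OPT\ge v^*$. If $\OPT>0$, then every bundle of an optimal allocation contains an item of value at least $\OPT/n$. These items form a matching, so $v^*\ge\OPT/n$.

\begin{thebibliography}{HLVZ23}
\small

\bibitem[AFS12]{AFS12}
A.~Asadpour, U.~Feige, and A.~Saberi.
Santa Claus meets hypergraph matchings.
\emph{ACM Transactions on Algorithms}, 8(3), 2012.

\bibitem[AKS17]{AKS17}
C.~Annamalai, C.~Kalaitzis, and O.~Svensson.
Combinatorial algorithm for restricted max-min fair allocation.
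\emph{ACM Transactions on Algorithms}, 13(3), 2017.

\bibitem[BCK+23]{BCK23}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford.
A deterministic almost-linear time algorithm for minimum-cost flow.
In \emph{FOCS}, 2023.

\bibitem[BD05]{BD05}
I.~Bez\'akov\'a and V.~Dani.
Allocating indivisible goods.
\emph{SIGecom Exchanges}, 5(3):11--18, 2005.

\bibitem[BH26]{BH26}
K.~Boehmer and C.-C. Huang.
Integrality gap of 3.4 for Santa Claus: A topology-based analysis.
arXiv:2611.15392, 2026.

\bibitem[BHHS25]{BHHS25}
M.~Buci\'c, Z.~He, S.-E. Huang, and T.~Saranurak.
Disjoint paths in expanders in deterministic almost-linear time via hypergraph perfect matching.
arXiv:2511.02214, 2025.

\bibitem[BRS19]{BRS19}
E.~Balkanski, A.~Rubinstein, and Y.~Singer.
An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model.
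In \emph{STOC}, 2019.

\bibitem[BS06]{BS06}
N.~Bansal and M.~Sviridenko.
The Santa Claus problem.
In \emph{STOC}, 2006.

\bibitem[BV14]{BV14}
A.~Badanidiyuru and J.~Vondr\'ak.
Fast algorithms for maximizing submodular functions.
In \emph{SODA}, 2014.

\bibitem[CKL+22]{CKL22}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
In \emph{FOCS}, 2022.

\bibitem[CM18]{CM18}
S.-W. Cheng and Y.~Mao.
Restricted max-min fair allocation.
In \emph{ICALP}, 2018.

\bibitem[CM19]{CM19}
S.-W. Cheng and Y.~Mao.
Restricted max-min allocation: Approximation and integrality gap.
In \emph{ICALP}, 2019.

\bibitem[DRZ20]{DRZ20}
S.~Davies, T.~Rothvoss, and Y.~Zhang.
A tale of Santa Claus, hypergraphs and matroids.
In \emph{SODA}, 2020.

\bibitem[Fei08]{Fei08}
U.~Feige.
On allocations that maximize fairness.
In \emph{SODA}, 2008.

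\bibitem[GK07]{GK07}
N.~Garg and J.~K\"onemann.
Faster and simpler algorithms for multicommodity flow and other fractional packing problems.
\emph{SIAM Journal on Computing}, 37(2), 2007.

\bibitem[Hax95]{Hax95}
P.~E. Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs and Combinatorics}, 11(3):245--248, 1995.

\bibitem[HLVZ23]{HLVZ23}
M.~Henzinger, P.~Liu, J.~Vondr\'ak, and D.~W. Zheng.
Faster submodular maximization for several classes of matroids.
arXiv:2305.00122, 2023.

\bibitem[HS23]{HS23}
P.~Haxell and T.~Szab\'o.
Improved integrality gap in max-min allocation: or topology at the North Pole.
In \emph{SODA}, 2023.

\bibitem[HSS11]{HSS11}
B.~Haeupler, B.~Saha, and A.~Srinivasan.
New constructive aspects of the Lov\'asz local lemma.
\emph{Journal of the ACM}, 58(6), 2011.

\bibitem[KUW88]{KUW88}
R.~M. Karp, E.~Upfal, and A.~Wigderson.
The complexity of parallel search.
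\emph{Journal of Computer and System Sciences}, 36(2), 1988.

\bibitem[Li23]{Li23}
S.~Li.
Nearly-linear time LP solvers and rounding algorithms for scheduling problems.
In \emph{ICALP}, 2023. arXiv:2111.04897.

\bibitem[MCF26]{MCF26}
Maximum flow and minimum-cost flow in near-linear time.
Preprint, arXiv:2612.21496, 2026.

\bibitem[PS16]{PS16}
L.~Pol\'a\v{c}ek and O.~Svensson.
Quasi-polynomial local search for restricted max-min fair allocation.
\emph{ACM Transactions on Algorithms}, 12(2), 2016.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem[VWB+26]{VWB26}
T.~de Vos, L.~Wennmann, M.~Baumecker, Y.~Maus, and F.~Schager.
Distributed Santa Claus via global rounding.
arXiv:2604.27983, 2026.

\bibitem[ZH23]{ZH23}
D.~W. Zheng and M.~Henzinger.
Multiplicative auction algorithm for approximate maximum weight bipartite matching.
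In \emph{IPCO}, 2023.

\end{thebibliography}
\end{document}
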